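\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ov}{\overline}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{\bf Order-Parameter Flow in the SK Spin-Glass:\\ Absence of Closure at Any Finite Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center} PACS: 75.10N, 05.20 \end{center}

\begin{abstract}\noindent
Dynamical replica theory describes the Glauber dynamics of the Sherrington-Kirkpatrick spin-glass by a closed diffusion equation for the joint spin-field distribution. We prove that this equation is not exact, and that no enlargement of the theory by order parameters of bounded depth can be. For every $d$ and every positive temperature we construct two states which agree on all observables built with $d$ successive multiplications by the coupling matrix, and whose energies separate at order $t^{2d}$. The full set of these observables fails to close at zero temperature as well. After a random start we find the leading errors of the diffusion equation explicitly, at order $t^3$ in the distribution and $t^5$ in the energy, and we remove the first by changing one coefficient. Near the spin-glass transition the true relaxation time of the energy diverges, whereas that of the diffusion equation stays bounded.
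\end{abstract}

\tableofcontents

\section{Introduction}

Laughton, Coolen and Sherrington \cite{LCS}, extending a two-parameter theory \cite{CS}, proposed to describe the Glauber dynamics of the Sherrington-Kirkpatrick (SK) model \cite{SK} by a diffusion equation for the joint distribution $D_t(\sigma,h)$ of spins and local fields. Their dynamical replica theory achieves closure by equipartitioning, which gives equal weight to all microscopic states with the same $D$. It reproduces equilibrium and follows simulations very closely, and it is designed to be exact if $D$ really obeys a closed law. They left open whether it is exact, for $N\to\infty$ on finite time-scales.

The later evidence points both ways. Nishimori and Yamana \cite{NY} expanded the microscopic distribution at high temperature and found a term which violates equipartitioning. This was taken in \cite{YNKS} to suggest that the theory is approximate, and these two papers are the closest precursors of ours. A microscopic violation does not by itself decide the matter, since macroscopic equations can close without equipartitioning. The analogous theory for a learning problem is known to be approximate \cite{CSaad}. On the other hand, MacLaurin \cite{Mac} has stated a theorem by which $D_t$ follows an autonomous diffusion equation at all temperatures. It is remarked in \cite{DGPZ} that this appears to be correct only at high temperature. A separate line of work keeps the history of the system and uses paths or two-time functions \cite{Sommers,Grunwald,DGPZ,Kab,Szamel}. It does not say whether single-time order parameters could suffice.

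Here we answer the question of \cite{LCS} in the negative, rigorously and with no restriction to high temperature. We also exclude the natural remedy. Adding local fields to the spins improved the theory greatly, so one might next add the fields generated by functions of the local fields, and so on. We show that this sequence does not close at any finite stage. The argument does not refer to a closure procedure, so it also covers every scheme of replica symmetry breaking. We then determine how the equation of \cite{LCS} fails in the two regimes in which it was tested, namely transients and relaxation near the transition.

Several of our tools are borrowed. Expansions in trees and in powers of the generator have been used for other dynamics with random matrices \cite{BLM,DG}. Our initial states come from quiet planting \cite{KZ,PWBM}, which we control with a convexity argument of Talagrand \cite{Tal}. The bound on the relaxation time uses the standard variational principle for reversible dynamics. Critical slowing down is of course expected in the SK model; see \cite{Szamel} for a cavity theory of the spin correlations.

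We begin by defining order parameters of finite depth and stating the results. We then derive exact flow equations, which give the short-time expansion to all orders, and use them to construct pairs of states that rule out closure. After that we compare the exact flow with dynamical replica theory. The last section discusses the scope of the results.

\section{Dynamics \& Order Parameters}

\subsection{Definitions and the Diffusion Equation}

There are $N$ spins $\sigma_i=\pm1$ with symmetric couplings $J_{ij}=J_0/N+z_{ij}/\sqrt N$ and $J_{ii}=0$. The $z_{ij}$, $i<j$, are independent standard Gaussians, so the disorder strength is our unit of energy. The local fields and the Hamiltonian are
\[
h_i=(J\sigma)_i+\theta,\qquad H=-\sum_{i<j}J_{ij}\sigma_i\sigma_j-\theta\sum_i\sigma_i ,
\]
and $E=H/N$. Spin $i$ flips at rate $\half c(\sigma_i,h_i)$, where
\[
\tau(h)=\tanh(\beta h),\qquad c(\sigma,h)=1-\sigma\tau(h),\qquad u(\sigma,h)=-\sigma c=\tau(h)-\sigma .
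\]
For $\beta=\infty$ we read $\tau=\mathrm{sgn}$. The generator of this process is $L$.

A {\em test function} is smooth in its real argument, and it and all its derivatives grow at most polynomially. The limit $N\to\infty$ is always taken at fixed time. We write $X_N(t)=O_P(t^n)$ when
\[
\lim_{K\to\infty}\ \sup_{0<t\le1}\ \limsup_{N\to\infty}\ \mathrm{Prob}\big(|X_N(t)|>Kt^n\big)=0 .
\]

For vectors we put $(y,y')=N^{-1}\sum_iy_iy'_i$ and $\|y\|^2=(y,y)$. A {\em field of depth $0$} is a fixed function of $\sigma_i$, applied at each site. A {\em field of depth $k+1$} is a fixed Lipschitz function, applied at each site, of finitely many vectors $y$ or $Jy$ with $y$ of depth $k$. An {\em order parameter of depth $d$} is a product $(y,y')$ of two fields of depth $d$. Taking $y'=1$ shows that these include the joint distribution of any finite number of such fields. The magnetisation, the energy and the distribution $D$ have depth one. An example of depth $d$ is
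\[
\Omega_d=\|J^d\sigma\|^2 .
\]
We call a set of order parameters {\em closed} if two initial states on which they agree for $N\to\infty$ always lead to agreement at later times. Every exact autonomous law requires this.

For $J_0=\theta=0$ and spin-reversal symmetric states, $D$ reduces to the distribution $F$ of $x_i=\sigma_ih_i$. Then $c=1-\tau(x)$, and $E=-\mu/2$ with $\mu=\bra x\ket$. Brackets denote averages over $F$. Put
\[
f^*(x)=f(-x),\qquad \Sigma(g)=\bra(x-\mu)g-g'\ket .
\]
The equation of \cite[section 5.2]{LCS}, which belongs to the saddle-point with zero replica overlap, has the weak form
\begin{equation}
\frac{d}{dt}\bra f\ket=\half\bra c(f^*-f)\ket-\bra c\ket\Sigma(f')-\bra xc\ket\bra f'\ket .
\label{eq:drt}
\end{equation}
A solution is a family of probability measures, with locally bounded moments of all orders, that obeys the time integral of (\ref{eq:drt}) for all test functions. Repeated differentiation shows that $F_0$ fixes the Taylor series of every $\bra f\ket$, so uniqueness will not be needed. The Gaussian $F^\beta$ with mean $\beta$ and variance one is stationary, because $cF^\beta$ is even and $\Sigma$ vanishes on $F^\beta$.

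\subsection{Statement of the Results}

An overline denotes the average over a standard Gaussian $x$. We abbreviate
\[
[f;g]=\ov{fg}-\ov f\,\ov g,\qquad \nu=\ov{\tau^2},\qquad \kappa=\ov{\tau'},\qquad \varphi=(x\tau)' .
\]
We will prove three statements.

\begin{enumerate}
\item[\bf A.] {\em Absence of closure.} Let $d\ge1$ and $0<\beta\le\infty$, and let $J_0$ and $\theta$ be arbitrary. There are two initial states $\sigma^\pm$, drawn at random given $J$, on which the difference of every order parameter of depth $d$ tends to zero in probability, while
\begin{align}
\Omega_d^+(t)-\Omega_d^-(t)&=k_1t+O_P(t^{7/6}),&&k_1>0,\label{eq:A1}\\
E^+(t)-E^-(t)&=k_2t^{2d}+O_P(t^{2d+1}),&&k_2\neq0\quad(\text{if }\beta<\infty).\label{eq:A2}
\end{align}
Hence the set of all order parameters of depth $d$ is not closed. For $\beta<\infty$, no set of bounded depth that determines the energy is closed.

\item[\bf B.] {\em Random start.} Let $J_0=\theta=0$ and $0<\beta<\infty$, and let $\sigma(0)$ be uniform and independent of $J$. If $F_t$ solves (\ref{eq:drt}) with $F_0$ standard Gaussian, then for each test function $f$
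\begin{align}
\frac1N\sum_if(x_i(t))-\bra f\ket_{F_t}&=-\frac{\nu}{6}\,[f';\tau']\,t^3+O_P(t^4),\label{eq:B1}\\
E(t)+\half\bra x\ket_{F_t}&=e_5\,t^5+O_P(t^6),\label{eq:B2}
\end{align}
where
\begin{equation}
e_5=\frac{\kappa}{120}\Big\{3\nu[\varphi';\tau']-\nu\kappa\,\ov{\varphi'}+\ov{\varphi\tau}\,\big(2[\tau';\tau']-\kappa^2-6\nu\big)\Big\}.
\label{eq:e5}
\end{equation}
For $f=\tau$ the coefficient in (\ref{eq:B1}) is strictly negative at every $\beta$. The coefficient $e_5$ vanishes for only finitely many $\beta$. The modified closed equation (\ref{eq:better}) below has error $O_P(t^4)$ for all $f$.

\item[\bf C.] {\em The transition.} Let $J_0=\theta=0$ and $0<\beta<1$. For fixed couplings, the linear response of $\mu$ at time $t$ to a change of the initial inverse temperature is
\[
R_N(t)=\frac2N\,\Cov_{\rm eq}\big(H(\sigma(0)),H(\sigma(t))\big).
\]
For each $1\le t\le(1-\beta)^{-2}$, with probability tending to one,
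\begin{equation}
\int_0^tR_N(s)\,ds\ \ge\ \frac{\sqrt t}{120}.
\label{eq:C}
\end{equation}
The same response $R(t)$, calculated from the linearisation of (\ref{eq:drt}) at $F^\beta$, obeys $|R(t)|\le e^{-\gamma t}$ with $\gamma>0$ independent of $\beta\le1$.
\end{enumerate}

\section{Exact Calculation of the Flow}

We work in a slightly larger class of ensembles. Each site has an independent uniform label $\xi_i=(\xi_i^0,\dots,\xi_i^d)\in\{-1,1\}^{d+1}$, and
\begin{equation}
\sigma_i(0)=\xi_i^0,\qquad J_{ij}=W_{ij}+\frac1N\,b(\xi_i,\xi_j)\quad(i\ne j).
\label{eq:ensemble}
\end{equation}
Here $W_{ij}=z_{ij}/\sqrt N$ is independent of the labels, and $b$ is a fixed symmetric function. The SK model with a random start is the case $b=J_0$. In this section $\beta<\infty$ and $t\le1$.

\subsection{Disorder Averages}

Fix a finite set $V$ of sites. Let $X$ be a product of test functions of $(\sigma_v(t),h_v(t))$, $v\in V$, and give the pairs $e\subset V$ multiplicities $m_e\ge0$. We claim that, uniformly in $t$,
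\begin{equation}
\Ex\Big[X\prod_eJ_e^{m_e}\Big]=O\big(N^{-\sum_e\lceil m_e/2\rceil}\big).
\label{eq:count}
\end{equation}
Moreover, if $m_e=2$, replacing $J_e^2$ by $1/N$ causes an error smaller than this bound by a factor $1/N$.

The proof uses Gaussian integration by parts at fixed labels,
\begin{equation}
\Ex[J_eY]=N^{-1}\,\Ex[(b_e+\partial/\partial J_e)Y].
\label{eq:ibp}
\end{equation}
Given $J$ and $\sigma(0)$, a spin trajectory has the probability density
\[
\prod_{\rm flips}\half c(\sigma_i,h_i)\ \exp\Big[-\half\sum_i\int_0^tc(\sigma_i,h_i)\,ds\Big],
\]
where each factor in the product is evaluated just before the flip. A coupling inside $V$ enters only the factors belonging to sites in $V$. All $h$-derivatives of $c$ and $\log c$ are bounded. Every derivative of the logarithm of the density with respect to such couplings is therefore at most $C(1+n_V)$ in modulus, where $n_V$ counts the flips in $V$. For every $J$, $n_V$ is dominated by a Poisson variable of mean $|V|$.

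We first bound $y=\Ex h_1(t)^{2p}$, which is finite for each $N$. Write
\[
h_1^{2p}=\theta h_1^{2p-1}+\sum_jJ_{1j}\sigma_jh_1^{2p-1}.
\]
Applying (\ref{eq:ibp}) and H\"older's inequality to each term gives $y\le C(y^{1-1/2p}+y^{1-1/p})$. So all moments of the fields are bounded uniformly in $N$.

It follows that each derivative of $\Ex[X|J,\xi]$ with respect to couplings inside $V$ has bounded moments. Now apply (\ref{eq:ibp}) until no explicit coupling is left. Each step yields a factor $1/N$ and lowers one multiplicity by one or two, which proves (\ref{eq:count}). The remaining claim follows from
\[
\Ex[(J_e^2-1/N)Y]=N^{-2}\,\Ex[(b_e+\partial/\partial J_e)^2Y].
\]

\subsection{Flow Equations for Forests}

A {\em forest} $G$ is a finite graph without cycles, with a test function $f_v(\sigma,h)$ on each vertex. Let $|G|$ be its number of edges. We identify the vertices with distinct sites and define
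\[
M^N_t(G)=N^{|G|}\,\Ex\Big[\prod_{e\in G}J_e\prod_vf_v(\sigma_v(t),h_v(t))\Big].
\]
By (\ref{eq:count}) this is bounded. Its time derivative is obtained by letting $L$ act on $\prod_vf_v$.

A flip of a site $k$ outside $G$ shifts each $h_v$ by $-2\sigma_kJ_{vk}$. We expand in these shifts to a fixed order, so high that the remainder contributes $O(1/N)$ by H\"older's inequality. By (\ref{eq:count}), a monomial $\prod_vJ_{vk}^{m_v}$ contributes $O(N^{1-\sum_v\lceil m_v/2\rceil})$ after summation over $k$. Only the terms with a single $v$ and $m_v\in\{1,2\}$ survive.

A flip of a vertex $v$ of $G$ shifts $h_{v'}$ by $-2\sigma_vJ_{vv'}$. If $v'$ is not a neighbour of $v$, any positive power of this shift costs a factor $1/N$. If it is a neighbour, the first power turns the edge factor into $J_{vv'}^2$, hence into $1/N$, and higher powers are negligible.

We conclude that
\begin{equation}
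\frac{d}{dt}M_t^N(G)=M^N_t(\cL G)+O(1/N).
\label{eq:hier}
\end{equation}
Here $M^N_t$ is extended linearly, and $\cL G$ is the sum over all vertices $v$ of the following four operations.
\begin{enumerate}
\item {\em Growth.} Replace $f_v$ by $f_v'$, and attach to $v$ a new leaf carrying $u$.
\item {\em Diffusion.} Replace $f_v$ by $f_v''$, and add an isolated vertex carrying $c$.
\item {\em Loss.} Replace $f_v$ by $-\half cf_v$.
\item {\em Gain.} Sum over all subsets $I$ of the neighbours of $v$. Delete the edges from $v$ to $I$, differentiate the functions on $I$, and replace $f_v$ by $\half(-2\sigma)^{|I|}c(\sigma,h)f_v(-\sigma,h)$.
\end{enumerate}

At $t=0$ the fields are Gaussian given the labels, and (\ref{eq:ibp}) shows that $M_0^N(G)$ tends to
\begin{equation}
M_0(G)=\Ex\prod_{vv'\in G}\Big(b(\xi_v,\xi_{v'})+\sigma_{v'}\partial_{h_v}+\sigma_v\partial_{h_{v'}}\Big)\prod_vf_v(\sigma_v,h_v).
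\label{eq:init}
\end{equation}
In this formula the vertices are independent, $\sigma_v=\xi_v^0$, and $h_v=\theta+z_v+\Ex_{\xi}[b(\xi_v,\xi)\xi^0]$ with $z_v$ standard Gaussian.

Iterating (\ref{eq:hier}) a finite number of times shows that the formal series
\[
M(G)=\sum_{j\ge0}\frac{t^j}{j!}\,M_0(\cL^jG),
\]
cut off after order $n$, approximates $M_t^N(G)$ for $N\to\infty$ with error $O(t^{n+1})$. Convergence of the series is not required.

On disjoint unions $M_0$ is multiplicative and $\cL$ obeys the product rule. Hence $M$ is multiplicative too. Let $p_n$ be the series of the single vertex $f$, cut off after order $n$. Expanding the forests with one and with two isolated vertices $f$ to order $2n+1$, we obtain
\begin{equation}
\limsup_{N\to\infty}\ \Ex\Big(\frac1N\sum_if(\sigma_i(t),h_i(t))-p_n(t)\Big)^2\le Ct^{2n+2}.
\label{eq:taylor}
\end{equation}
Self-averaging thus holds to every order in $t$, and need not be assumed.

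\section{Absence of Closure}

\subsection{Two Indistinguishable States}

The idea is to hide a chain of $d$ patterns behind the initial state, and to change only its far end. We use (\ref{eq:ensemble}) with $b(\xi,\xi')=J_0+\xi\cdot A^\pm\xi'$. The non-zero entries of $A^\pm$ are
\[
A_{00}=\lambda,\qquad A_{k,k+1}=A_{k+1,k}=a\quad(0\le k<d),\qquad A_{dd}=\pm a .
\]
The constants $\lambda$ and $a>0$ will be small enough that $\|A^\pm\|_{\rm op}\le1/(2d+2)$. Until section \ref{sec:return} we work with the two matrices $J^\pm$ built from the same $W$ and the same labels. In both ensembles the empirical law of $(\xi_i,h_i(0))$ converges to that of $(\xi,h)$, where
\begin{equation}
h=\theta+z+\lambda\xi^0+a\xi^1 .
\label{eq:h0}
\end{equation}

Every order parameter, of any depth, is deterministic at $t=0$ up to an error which vanishes in probability. To see this, restrict to the event $\|W\|_{\rm op}\le3$, whose probability tends to one. By induction on the depth, each field is then bounded in norm, and is Lipschitz in $W$ (operator norm) and in the $\xi^k$ (norm $\|\cdot\|$). The entries of $W$ have variance $1/N$, so Gaussian concentration applies at fixed labels. Two independent sets of labels agree at all but $o(N)$ sites after a permutation, and the law of $W$ is invariant under permutations. This removes the dependence on the labels.

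Next we show by induction that, for $k\le d$, a field $y$ of depth $k$ is within $o(1)$ in norm of a vector $\hat y$ that depends only on $W,\xi^0,\dots,\xi^k$ and is the same for both signs. This is clear for $k=0$. If it holds for some $k<d$, independence gives $(\xi^m,\hat y)\to0$ for $m>k$. Therefore
\begin{equation}
J^\pm y=W\hat y+J_0(1,\hat y)\,1+\sum_{m\le k}\ \sum_{l\le k+1}A_{lm}(\xi^m,\hat y)\,\xi^l+o(1).
\label{eq:step}
\end{equation}
The entry $A_{dd}$ does not occur, and Lipschitz functions preserve the approximation. This completes the induction. In particular, all order parameters of depth $d$ agree in the two ensembles at $t=0$.

Since $W\hat y$ is independent of $\xi^{k+1}$, equation (\ref{eq:step}) also gives
\begin{equation}
(\xi^{k+1},J^\pm y)=a\,(\xi^k,y)+o(1)\qquad(y\text{ of depth }k<d).
\label{eq:chain}
\end{equation}

\subsection{Separation of the Flows}

We first treat $\Omega_d$, and allow $\beta=\infty$. For a symmetric matrix $B$, flipping spin $i$ changes $\sigma\cdot B\sigma$ by
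\begin{equation}
-4\sigma_i\big[(B\sigma)_i-B_{ii}\sigma_i\big].
\label{eq:flip}
\end{equation}
With $B=J^{2d}$ we find
\[
L\Omega_d=2(u,B\sigma)+\frac2N\sum_ic_iB_{ii}.
\]
When $\|J\|_{\rm op}$ is bounded, the martingale part of $\Omega_d(t)$ has variance $O(1/N)$.

With probability tending to one, at most $2tN$ spins flip before time $t$. So $\sigma$ and $h$ move by $O(\sqrt t)$ in norm. The law (\ref{eq:h0}) has a bounded density, so a fraction $O(t^{1/3})$ of the fields start within $t^{1/3}$ of zero. By Chebyshev's inequality a fraction $O(t^{1/3})$ have moved further than $t^{1/3}$. Hence $u$ and $c$ move by $O(t^{1/6})$ in norm, even for $\beta=\infty$, and
\[
\Omega_d(t)=\Omega_d(0)+t\,L\Omega_d(0)+O_P(t^{7/6}).
\]

The second term of $L\Omega_d(0)$ has the same limit in both ensembles. Indeed $B-W^{2d}$ has bounded Frobenius norm, and the diagonal entries of $W^{2d}$ converge in mean square to a moment of the semicircle law.

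The first term is $2(J^{d-1}u,\,J\,J^d\sigma)$. The vector $u$ is a field of depth one; for $\beta=\infty$ it is approximated in norm by such fields, because (\ref{eq:h0}) has no atom at zero. So the first term is asymptotically deterministic, and the vectors $J^{d-1}u$ and $J^d\sigma$ agree in the two ensembles. Only the middle factor $J$ distinguishes the signs. By (\ref{eq:chain}),
\[
L\Omega_d^+(0)-L\Omega_d^-(0)=4a\,(\xi^d,J^{d-1}u)(\xi^d,J^d\sigma)+o(1)\ \longrightarrow\ 4a^{2d}\rho .
\]
Here $\rho=\Ex[\xi^1\tau(h)]$, which is positive because $\tau$ is non-decreasing and not constant. This gives (\ref{eq:A1}) with $k_1=4a^{2d}\rho$.

We now take $\beta<\infty$ and turn to the energy. Exactly, $LE=N^{-1}\sum_i\epsilon(\sigma_i,h_i)$ with $\epsilon=\sigma h-h\tau(h)$. The coefficient of $t^{n+1}$ in the energy is therefore $M_0(\cL^n\epsilon)/(n+1)!$. Only growth creates edges, so the forests in $\cL^n\epsilon$ have at most $n$ edges.

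Expand each factor $b$ in (\ref{eq:init}) into $J_0$ and the terms $A_{kl}\xi_v^k\xi_{v'}^l$. In the latter case we say that the edge has index $k$ at $v$ and index $l$ at $v'$. A contribution can depend on the sign only if some edge has indices $(d,d)$. By (\ref{eq:h0}), the functions on the vertices do not involve $\xi^k$ for $k\ge2$. In a non-zero contribution, such an index must therefore occur an even number of times at each vertex. An edge arriving with index $k\ge2$ thus continues through another edge, whose far index is at least $k-1$. There are no cycles, so the edge $(d,d)$ extends by at least $d-1$ edges on each side.

It follows that the two energies have the same coefficients up to order $t^{2d-1}$. For $n=2d-1$, only paths with $n$ edges distinguish the signs. On such a path the indices must descend in unit steps from the central edge, reaching $1$ at both ends. If the path carries $f_0,\dots,f_n$, then
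\[
M_0^+-M_0^-=2a^n\,\Ex[\xi^1f_0]\,\Ex[\xi^1f_n]\prod_{0<j<n}\Ex f_j .
\]

These paths arise from $\epsilon$ by $n$ growth steps. The first step is forced, and each later one acts at one of the two ends. In one of the $2^{n-1}$ histories the ends carry $\epsilon'$ and $u$, and the inner vertices carry $u'=\tau'$. In all the others both ends carry $u$, one inner vertex carries $\epsilon''$, and the rest carry $\tau'$. By (\ref{eq:taylor}) we obtain (\ref{eq:A2}), with
\begin{equation}
k_2=\frac{2a^n\rho\,(\Ex\tau')^{n-2}}{(2d)!}\Big\{\Ex[\xi^1\epsilon']\,\Ex\tau'+(2^{n-1}-1)\,\rho\,\Ex\epsilon''\Big\}.
\label{eq:k2}
\end{equation}

It remains to make $k_2$ non-zero. For a test function $g$ we have $\Ex[\xi^1g]=a\,\Ex g'+O(a^2)$, so
\[
\lim_{a\to0}\frac{k_2}{a^{n+2}}=\frac{2^n}{(2d)!}\,(\Ex\tau')^n\,\Ex\epsilon''\,\Big|_{a=0}.
\]
Here $\Ex\tau'>0$. Further, $\Ex\epsilon''=-\half[\Psi''(\theta+\lambda)+\Psi''(\theta-\lambda)]$, where $\Psi(y)=\Ex[(y+z)\tau(y+z)]$. This expression is analytic in $\lambda$. Its integral over all $\lambda$ is $-2$, because $\Psi'(\pm\infty)=\pm1$. Its zeros are therefore isolated. We fix a small $\lambda$ which is not a zero, and then take $a$ small.

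\subsection{Return to the SK Disorder}\label{sec:return}

We must still realise both states in one sample of the SK model. Fix a sign and put $a_{ij}=\xi_i\cdot A\xi_j$. The law of $J^\pm$ has the following density with respect to the SK law:
\[
Z(z)=\Ex_\xi\exp\sum_{i<j}\Big(\frac{a_{ij}z_{ij}}{\sqrt N}-\frac{a_{ij}^2}{2N}\Big).
\]
We show that $1/Z$ is bounded in probability under the SK law.

Introduce an independent copy $\xi'$ of the labels. Then $\Ex Z=1$, $\Ex Z^2=\Ex e^S$ and $\Ex|\nabla Z|^2=\Ex[Se^S]$, where
\[
S=\frac1N\sum_{i<j}a_{ij}a'_{ij}\le\frac N2\|A\|^2_{\rm op}|Q|^2+C,\qquad Q=\frac1N\sum_i\xi_i\xi_i'^{\,T},
\]
and $|\cdot|$ is the Euclidean norm. Let $g$ be a matrix of the same size as $Q$ with independent standard Gaussian entries. Gaussian linearisation and Hoeffding's lemma give
\[
\Ex e^{2S}\le C'\,\Ex e^{\sqrt{2N}\|A\|_{\rm op}\,g\cdot Q}\le C'\,\Ex e^{(d+1)^2\|A\|_{\rm op}^2|g|^2}\le C'\,\Ex e^{|g|^2/4}<\infty .
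\]
So $\Ex Z^2$ and $\Ex|\nabla Z|^2$ are bounded. By the Paley-Zygmund and Markov inequalities there is a constant $K$ for which the set
\[
\mathcal S=\{Z\ge\half,\ |\nabla\log Z|\le K\}
\]
has probability bounded away from zero. Since $\log Z$ is convex,
\[
\log Z(z)\ge-\log2-K\,\mathrm{dist}(z,\mathcal S).
\]
The distance is bounded in probability by Gaussian concentration, which proves the claim.

Given an SK matrix $J$, we now draw labels from their conditional law given $J$ in the ensemble $\pm$, and put $\sigma^\pm=\xi^0$. The joint law of couplings, labels and trajectory in the ensemble $\pm$ has density $Z$ with respect to this construction. An event with probability $p$ in the ensemble therefore has probability at most $p/\delta+\mathrm{Prob}(Z<\delta)$ in the SK model, for any $\delta>0$. Convergence in probability and all $O_P$ bounds carry over. Each quantity compared above was deterministic up to such errors, separately for each sign, so the differences carry over too. This proves A.

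\section{Comparison with Dynamical Replica Theory}

From now on $J_0=\theta=0$ and $\beta<\infty$.

\subsection{Transients}

For a random start $b=0$. By (\ref{eq:taylor}) we may calculate with the formal series $M$, and we write $\bra f\ket$ for the series of a single vertex.

We let edges carry $\sigma_vJ_{vv'}\sigma_{v'}$ and vertices carry functions of $x$. This only absorbs powers of $\sigma_v$ into $f_v$. Growth now attaches a leaf $-c$. Gain replaces $f_v$ by $\half cf_v^*$, with a factor $2$ for each deleted edge and a factor $-1$ for each retained edge at $v$.

Let $G$ have a marked vertex $v$. We write $G\circ k$ for $G$ with a leaf $k$ attached at $v$; the mark then moves to the new leaf. We write $G'$ and $xG$ when $f_v$ is differentiated or multiplied by $x$. Formula (\ref{eq:init}) gives
\begin{equation}
M_0(G\circ k)=\ov{k'}\,M_0(G)+\ov k\,M_0(G').
\label{eq:leaf0}
\end{equation}
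Splitting $x_v=\sum_j\sigma_vJ_{vj}\sigma_j$ into sites outside and inside $G$, and using (\ref{eq:count}), gives
\begin{equation}
M(G\circ1)=M(xG)-\sum_{e\ni v}M(G\setminus e).
\label{eq:leaf1}
\end{equation}

Put $\tilde f=f-\bra f\ket$ and $\Delta(f,g)=M(\tilde f\circ\tilde g)$. The four rules for a single vertex, combined with (\ref{eq:leaf1}), yield
\begin{equation}
\frac{d}{dt}\bra f\ket=\half\bra c(f^*-f)\ket-\bra c\ket\Sigma(f')-\bra xc\ket\bra f'\ket+\Delta(f',\tau).
\label{eq:one}
\end{equation}
So (\ref{eq:drt}) amounts to dropping the correlation $\Delta$ between coupled sites. To calculate it we introduce
\begin{align*}
\Lambda(G,k)&=M(G\circ\tilde k)-\bra x\tilde k\ket M(G),\\
\Theta(f,g,k)&=M(\tilde f\circ g\circ\tilde k)-\bra x\tilde f\ket M(g\circ\tilde k)-\bra x\tilde k\ket M(\tilde f\circ g)+\bra x\tilde f\ket\bra x\tilde k\ket\bra g\ket,\\
\cA k&=-\half c(\tilde k^*+\tilde k)+\bra c\ket k''-\big(\bra c\ket x+\bra x\tilde c\ket\big)k' .
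\end{align*}
We call the combination in $\Lambda$ a {\em reduced leaf}. Thus $\Theta$ is a vertex $g$ with two reduced leaves, and $\Lambda(f,k)=\Delta(f,k)$ for a single vertex $f$. At $t=0$ all $\Lambda$ and $\Theta$ vanish by (\ref{eq:leaf0}), and $\Sigma$ vanishes as well.

Equation (\ref{eq:one}) implies
\begin{equation}
\bra\cA k\ket-\frac{d}{dt}\bra k\ket=-\bra c\tilde k^*\ket+\Delta(k',c).
\label{eq:meanA}
\end{equation}
Consider the part of $\frac{d}{dt}M(G\circ\tilde k)$ that comes from the leaf, including the time dependence of $\bra k\ket$. In the growth term we write $c=\bra c\ket+\tilde c$ and use (\ref{eq:leaf1}). This part is then
\begin{equation}
M\Big(G\circ\Big[\cA k-\frac{d}{dt}\bra k\ket\Big]\Big)+\bra c\tilde k^*\ket M(G')+\bra c\ket\bra k'\ket M(G)-\Lambda(G\circ k',c).
\label{eq:leafpart}
\end{equation}
We apply this to both ends of $\tilde f\circ\tilde g$. Using (\ref{eq:meanA}) and $\Lambda(\tilde f\circ g',c)=\Theta(f,g',c)+\bra x\tilde f\ket\Delta(g',c)$, we arrive at
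\begin{equation}
\frac{d}{dt}\Delta(f,g)=\Big\{-\bra c\tilde g^*\ket\Sigma(f)+\Delta(f,\cA g)-\Theta(f,g',c)\Big\}+\{f\leftrightarrow g\}.
\label{eq:two}
\end{equation}

We next show that
\begin{equation}
\Lambda(G,k)=O(t^2),\qquad \Theta(f,g,k)=O(t^3).
\label{eq:orders}
\end{equation}
Differentiate $\Lambda(G,k)$. Operations at vertices of $G$ leave the reduced leaf intact, except for gain at the marked vertex. For each forest $G_1$ which that operation produces from $G$, we get
\begin{equation}
-M(G_1\circ\tilde k)+\big(2\bra k'\ket-\bra x\tilde k\ket\big)M(G_1)=-\Lambda(G_1,k)-2\Sigma(k)M(G_1).
\label{eq:gain}
\end{equation}
All these terms vanish at $t=0$. By (\ref{eq:leaf0}) and (\ref{eq:meanA}), the terms with $M_0(G')$ in (\ref{eq:leafpart}) cancel at $t=0$. Hence $\frac{d}{dt}\Lambda(G,k)|_{t=0}=\alpha M_0(G)$, with $\alpha$ independent of $G$. When $G$ is a single vertex carrying $1$, $\Lambda$ vanishes identically. So $\alpha=0$, which is the first claim.

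In the derivative of $\Theta$, every term keeps at least one reduced leaf, with one exception. Applying (\ref{eq:gain}) to both leaves produces $2\Sigma(f)\Sigma(k)\bra cg^*\ket$. All terms are therefore $O(t^2)$, which is the second claim.

The expansion is now elementary. Put $p=\tau+\kappa x$. From (\ref{eq:one}) and Gaussian integration by parts,
\[
\bra f\ket=\ov f+t\,\ov{fp}+O(t^2),\qquad \mu=2\kappa t+O(t^2),\qquad \Sigma(g)=t[g;\tau']+O(t^2).
\]
Also $\bra c\tilde g^*\ket=\ov{g\tau}+O(t)$. Equations (\ref{eq:two}) and (\ref{eq:orders}) give
\begin{equation}
\Delta(f,g)=-\frac{t^2}{2}\Big(\ov{g\tau}\,[f;\tau']+\ov{f\tau}\,[g;\tau']\Big)+O(t^3).
\label{eq:Delta2}
\end{equation}
Let $\delta(f)$ be the difference between the solutions of (\ref{eq:one}) and (\ref{eq:drt}). By parity $[\tau;\tau']=0$. Integration gives $\delta(f)=-\frac16\nu[f';\tau']t^3+O(t^4)$, which is (\ref{eq:B1}).

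This coefficient vanishes for even $f$, so the energy needs one more order. For even $f$, (\ref{eq:one}) gives $\bra f\ket=\ov f+\half\kappa t^2\,\ov{f'p}+O(t^3)$. For odd $g$ we apply this to $xg-g'$ and subtract $\mu\bra g\ket$:
\begin{align*}
\Sigma(g)&=\half\kappa t^2\big(\ov{g'p'}-3\,\ov{gp}\big)+O(t^3)\\
&=\half\kappa t^2\big([g';\tau']-\kappa\ov{g'}-3\,\ov{g\tau}\big)+O(t^3).
\end{align*}
For odd $g$ at $t=0$ we have $\cA g=g''-xg'+\kappa g'$. If $f$ is odd too, (\ref{eq:Delta2}) gives $\Delta(f,\cA g)=-\half\kappa t^2\,\ov{f\tau}\,[g';\tau']+O(t^3)$. Inserting these expansions into (\ref{eq:two}), we find for odd $f$ and $g$
\begin{gather*}
\Delta(f,g)=-\frac{\kappa t^3}{6}\Big(\ov{f\tau}\,\mathcal B(g)+\ov{g\tau}\,\mathcal B(f)\Big)+O(t^4),\\
\mathcal B(g)=2[g';\tau']-\kappa\ov{g'}-3\,\ov{g\tau}.
\end{gather*}
Now subtract (\ref{eq:drt}) from (\ref{eq:one}) for the even function $f=x\tau$. At order $t^3$ only $\kappa\,\delta(\varphi)+\Delta(\varphi,\tau)$ remains, so
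\[
\delta(x\tau)=-\frac{\kappa t^4}{24}\Big(\nu[\varphi';\tau']+\ov{\varphi\tau}\,\mathcal B(\tau)+\nu\,\mathcal B(\varphi)\Big)+O(t^5)=-5e_5t^4+O(t^5).
\]
Both equations imply $dE/dt=-2E-\bra x\tau\ket$. One more integration yields (\ref{eq:B2}).

The coefficient $e_5$ is real analytic for $\beta>0$. For small $\beta$ it equals $-\frac{2}{15}\beta^5+O(\beta^7)$. As $\beta\to\infty$, $\ov{\tau'^2}$ diverges and $[\varphi';\tau']=\frac32\ov{\tau'^2}+O(1)$. Meanwhile $\nu$, $\kappa$, $\ov{\varphi'}$ and $\ov{\varphi\tau}$ have finite positive limits, so $e_5\to+\infty$. Hence $e_5$ has finitely many zeros.

The leading error can be removed without new order parameters. Since $\bra\tau\ket=(\nu+\kappa^2)t+O(t^2)$, the missing term $\Delta(f',\tau)$ equals $-\eta\,\Sigma(f')+O(t^3)$, where
\[
\eta=\omega\bra\tau\ket\Big(1-\frac{\bra\tau\ket}{\bra\tau^2\ket}\Big),\qquad \omega=\frac{\nu}{2(\nu+\kappa^2)} .
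\]
The Taylor series generated by the closed equation
\begin{equation}
\frac{d}{dt}\bra f\ket=\half\bra c(f^*-f)\ket-\big(\bra c\ket+\eta\big)\Sigma(f')-\bra xc\ket\bra f'\ket
\label{eq:better}
\end{equation}
is therefore exact up to and including order $t^3$. Its diffusion coefficient is at least $(1-\omega)\bra c\ket>0$, because $\bra\tau\ket^2\le\bra\tau^2\ket$. Both $\eta$ and $\Sigma$ vanish at $F^\beta$, so the equilibrium state and the linearised flow are unchanged. This proves B.

\subsection{Relaxation Near the SG Transition}

We start with the prediction of (\ref{eq:drt}). Perturb $F^\beta$ by $\phi F^\beta$ with $\bra\phi\ket=0$, all averages being over $F^\beta$. The response of $\mu$ is $R=\bra x\phi\ket=\bra\phi'\ket$. A change of the initial inverse temperature corresponds to $\phi_0=x-\beta$. The linearised equation is
\[
\frac{d}{dt}\bra f\phi\ket=-\cD(f,\phi)-\bra c\ket\Cov(f',\phi')-\bra xc\phi\ket\bra f'\ket,
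\]
where $\cD(f,\phi)=\frac14\bra c(f^*-f)(\phi^*-\phi)\ket$. For $f=x$ it gives $dR/dt=-2\bra xc\phi\ket$. Hence
\[
\frac{d}{dt}\Big(\bra f\phi\ket-\half\bra f'\ket\bra\phi'\ket\Big)=-\cD(f,\phi)-\bra c\ket\Cov(f',\phi').
\]

Write $\phi=R\,(x-\beta)+\psi$, where $\psi$ contains the Hermite components of degree two and higher. The form on the left is a scalar product, with squared norm $\mathcal N=\half R^2+\bra\psi^2\ket$, and the evolution is self-adjoint for it. We have $\Var(\phi')\ge2\bra\psi^2\ket$ and $\cD(\psi,\psi)\le2\bra\psi^2\ket$. With $\chi=\cD(x,x)=\bra cx^2\ket$ it follows that $\chi R^2\le2\cD(\phi,\phi)+4\bra\psi^2\ket$. As $\bra c\ket\le1$, we obtain
\[
\cD(\phi,\phi)+\bra c\ket\Var(\phi')\ \ge\ \frac{2\chi\bra c\ket}{\chi+2}\,\mathcal N .
\]
The prefactor is continuous and positive for $0\le\beta\le1$. Let $\gamma$ be its minimum. Then $\half R^2\le\mathcal N\le\half e^{-2\gamma t}$, as claimed.

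For the true dynamics we need slow trial functions. Add to $J$ an independent Gaussian diagonal of variance $2/N$, which makes it a GOE matrix. This diagonal is not used in the dynamics and does not affect the Gibbs average $\bra\cdot\ket_{\rm eq}$. Define Chebyshev polynomials and observables by
\[
\sum_{n\ge0}\zeta^nU_n(J)=(1-\zeta J+\zeta^2)^{-1},\qquad g_n=\sigma\cdot U_n(J)\sigma,\qquad Y_n=\frac{g_n-N\beta^n}{\sqrt N}.
\]
Up to a constant, $g_1=-2H$. We will show that for $\beta<1$, in probability,
\begin{equation}
\bra Y_n\ket_{\rm eq}\to0,\qquad \bra Y_nY_m\ket_{\rm eq}\to C_{nm}=2\sum_{k=1}^{\min(n,m)}(n-k+1)(m-k+1)\beta^{n+m-2k}.
\label{eq:cov}
\end{equation}

We use two known facts.
\begin{enumerate}
\item For $\beta<1$, the logarithm of $Z=2^{-N}\sum_\sigma e^{\beta\sigma\cdot J\sigma/2-N\beta^2/4}$ converges in law to a Gaussian \cite{ALR}. The diagonal only adds an independent Gaussian term. In particular $1/Z$ is bounded in probability.
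\item For a GOE matrix $W$, the variables $\sqrt N\,U_k(W)_{ij}$ with $k\ge1$ and $i\le j\le2$ converge jointly to independent centred Gaussians of variance $1+\delta_{ij}$ \cite{LP,PRS}. This is the central limit theorem for matrix entries, applied to the orthonormal polynomials of the semicircle law. All moments converge too, by Gaussian hypercontractivity.
\end{enumerate}

Let $\sigma,\sigma'$ be independent and uniform, with overlap $q=(\sigma,\sigma')$. Let $P$ be the $N\times2$ matrix with columns $\sigma/\sqrt N$ and $\sigma'/\sqrt N$. A Gaussian shift gives, for any observable $\Phi$,
\begin{equation}
\Ex\big(Z\bra\Phi\ket_{\rm eq}\big)^2=\Ex_{\sigma,\sigma'}\Big[e^{\beta^2Nq^2/2}\ \Ex_W\,\Phi(\sigma,\hat J)\Phi(\sigma',\hat J)\Big],\qquad \hat J=W+\beta PP^T .
\label{eq:tworep}
\end{equation}
Define $2\times2$ matrices $X_k$ through the power series
\[
\Gamma=P^T(1-\zeta W+\zeta^2)^{-1}P=1+N^{-1/2}\sum_{k\ge0}\zeta^kX_k .
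\]
The matrix $X_0$ has zero diagonal and off-diagonal entries $\sqrt Nq$. By rotation invariance and the second fact, the $X_k$ with $k\ge1$ have bounded moments, uniformly in $q$. When $q\to0$, their diagonal entries become independent Gaussians of variance $2$.

By the resolvent identity, replacing $W$ by $\hat J$ turns $\Gamma$ into $\Gamma(1-\beta\zeta\Gamma)^{-1}$. Expanding this around $\Gamma=1$ gives
\[
Y_n(\sigma,\hat J)=\sum_{k=1}^n(n-k+1)\beta^{n-k}(X_k)_{11}+O\Big(\frac{1+Nq^2}{\sqrt N}\Big)
\]
in every $L^p$ norm with $p<\infty$. The same holds for $\sigma'$, with $(X_k)_{22}$.

Take $\Phi=Y_n$ or $\Phi=Y_nY_m-C_{nm}$. The inner average in (\ref{eq:tworep}) tends to zero when $Nq^2$ is bounded, and it is always bounded by a polynomial in $Nq^2$. Since $\Ex e^{rNq^2/2}\le(1-r)^{-1/2}$ for $\beta^2<r<1$, the whole of (\ref{eq:tworep}) tends to zero. The first fact now gives (\ref{eq:cov}). In particular $C_{1n}=2n\beta^{n-1}$ and $C_{nn}\le2n^3$.

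Next we bound the Dirichlet form $\cE(g)=-\bra gLg\ket_{\rm eq}$. The bracket in (\ref{eq:flip}) does not depend on $\sigma_i$. Given the other spins, the mean flip rate of spin $i$ is $\half(1-\tau(h_i)^2)\le\half$. Therefore
\[
\cE(g_n)\le4\sum_i\big\bra[(U_n\sigma)_i-(U_n)_{ii}\sigma_i]^2\big\ket_{\rm eq}.
\]
We have $U_n^2=\sum_{k=0}^nU_{2k}$, and $\sum_i(U_n)_{ii}^2$ has bounded mean by the second fact. With (\ref{eq:cov}) this gives $\cE(g_n)/N\le4(n+1)+o(1)\le8n+o(1)$.

The operator $-L$ is self-adjoint and non-negative in equilibrium. The Cauchy-Schwarz inequality for the positive operator $t^{-1}-L$ gives
\[
\int_0^\infty e^{-s/t}R_N(s)\,ds\ \ge\ \frac1{2N}\,\frac{\Cov_{\rm eq}(g_1,g_n)^2}{t^{-1}\Var_{\rm eq}(g_n)+\cE(g_n)}\ \ge\ \frac{n\beta^{2n-2}}{n^2/t+4}-o(1).
\]
Choose $n=\lfloor\sqrt t\rfloor\ge\sqrt t/2$. Then $\beta\ge1-1/n$, so $\beta^{n-1}\ge1/e$, and the last fraction is at least $\sqrt t/(10e^2)$. By the spectral theorem $R_N$ is non-negative and non-increasing. The left-hand side is therefore at most $(1-1/e)^{-1}\int_0^tR_N(s)\,ds$. Since $10e^2/(1-1/e)<120$, we obtain (\ref{eq:C}). This proves C.

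\section{Discussion}

The joint spin-field distribution is not a closed level of description for the SK model, and adding fields of bounded depth does not produce one. At positive temperature, information which lies just beyond depth $d$ reaches the energy at order $t^{2d}$. A theory that is exact for all initial states must therefore go beyond the order parameters considered here. It can do so by using unbounded depth, or by keeping the history of the system.

The failure is not confined to specially prepared states. It occurs after a random start, at every finite non-zero temperature. For one replica and symmetric couplings, the flow of \cite{Mac} from this initial state reduces to (\ref{eq:drt}). The self-couplings included there are negligible by (\ref{eq:ibp}), which holds for them with variance $2/N$. Equation (\ref{eq:B1}) with $f=\tau$ thus shows that the main theorem of that paper (Theorem 2.1 of the arXiv version) cannot hold as stated, even at high temperature.

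Our results also help to explain why the theory performs so well. The energy is given correctly up to and including order $t^4$, and at high temperature the next coefficient is wrong only by $\frac{2}{15}\beta^5$. The qualitative failure appears near the transition. There the true integrated relaxation time of the energy is at least $1/(120(1-\beta))$, while that of the diffusion equation stays bounded. The slow trial functions $g_n$ have a depth of order $(1-\beta)^{-1}$, far beyond the reach of $D$.

Some questions remain. At zero temperature we have proved (\ref{eq:A1}) only, since the higher-order expansions need smooth rates. Statements B and C concern $J_0=\theta=0$ and the zero-overlap equation (\ref{eq:drt}), and C compares linear responses rather than finite quenches. Finally, we have not bounded the error of (\ref{eq:drt}) or (\ref{eq:better}) at intermediate times, where the simulations of \cite{LCS} indicate that the error of (\ref{eq:drt}) is small.

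\end{document}
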